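\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pw}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\eu}{\mathrm{e}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Safe paths and survival of the contact process in an evolving random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Seiler and Sturm on the contact process in an evolving random environment on a transitive graph. It states that, under a growth condition, the critical infection rate is the same for all initial backgrounds and all finite, non-empty sets of initially infected vertices. We characterise survival through infection paths which are open for every initial background at once. The proof uses only first moment bounds, needs neither monotonicity nor a stationary background, and works under a weaker growth condition. We also show by example that the growth condition cannot be removed altogether.
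\end{abstract}

\noindent{\small\textbf{\textit{MSC2020 subject classifications.}} Primary 60K35; Secondary 82C22.}

\section{Introduction}

The contact process of Harris \cite{Har} describes an infection on a graph, in which infected vertices pass the disease to their neighbours and recover at constant rates. Broman \cite{Bro} let the recovery rates be driven by an environment which changes in time, and he asked whether the critical value depends on how this environment is started. Steif and Warfheimer \cite{SW} proved that for his model on $\Z^d$ it does not. Environments which open and close the edges were studied by Linker and Remenik \cite{LR} and more recently in \cite{RS} and \cite{DM}.

Seiler and Sturm \cite{SS}, see also the thesis \cite{Sei}, introduced the \emph{contact process in an evolving random environment} (CPERE), in which the edges are governed by a spin system. Their first main result, \cite[Theorem~2.1]{SS}, answers Broman's question for the CPERE under a growth condition. The purpose of this article is to give a simpler proof of that theorem.

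\smallskip
Let $G=(V,E)$ be a connected, vertex-transitive graph of degree $\Delta<\infty$. On a finite graph the infection always dies out, so we take $G$ to be infinite. In particular $\Delta\geq 2$. We write $d$ for the graph distance, $\B_n(x)$ for the ball of radius $n$ around $x$, and
\[
\rho:=\lim_{n\to\infty}\frac1n\log|\B_n(x)|
\]
for the exponential growth rate of $G$.

The CPERE is a pair $(\bfC,\bfB)$. The \emph{background} $\bfB_t\subset E$ is the set of edges open at time $t$. It is an autonomous spin system whose flip rates have finite range and are invariant under the automorphisms of $G$. In \cite{SS} it is also required to be attractive, which we will not need. The set $\bfC_t\subset V$ consists of the infected vertices. Each of them recovers at rate $r>0$ and transmits the infection across each currently open incident edge at rate $\lambda>0$. Superscripts indicate the initial configuration, and we set
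\[
\theta(\lambda,r,C,B):=\Pw\big(\bfC^{C,B}_t\neq\emptyset\ \ \forall t\geq0\big),\qquad
\lambda_c(r,C,B):=\inf\{\lambda>0:\theta(\lambda,r,C,B)>0\}.
\]

A graphical representation, see Section~\ref{Sec:Graphical}, defines the backgrounds $\bfB^B$ for all $B\subset E$ on one probability space. The \emph{permanently coupled region} is the increasing family of sets
\[
\Psi'_t:=\{e\in E:\text{ for every $s\geq t$ the state of $e$ in $\bfB^B_s$ is the same for all $B\subset E$}\}.
\]
The following are parts $(i)$ and $(ii)$ of \cite[Assumption~1.1]{SS}.

\begin{assumption}\label{Ass}\leavevmode
\begin{enumerate}
\item[$(i)$] The background has a unique invariant law $\pi$, and $\bfB^B_t$ converges weakly to $\pi$ for every $B\subset E$.
\item[$(ii)$] There are $K,\kappa>0$ such that $\Pw(e\notin\Psi'_t)\leq K\exp(-\kappa t)$ for all $e\in E$ and $t\geq0$.
\end{enumerate}
\end{assumption}

In \cite{SS} the bound in $(ii)$ is imposed only for large $t$, which is equivalent after enlarging $K$. Part $(i)$ serves here only to define
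\[
\theta^\pi(\lambda,r,C):=\int\theta(\lambda,r,C,B)\,\pi(\mathsf{d}B),\qquad
\lambda_c^\pi(r):=\inf\{\lambda>0:\theta^\pi(\lambda,r,\{x\})>0\}.
\]

\section{Main results}

With $\eu$ denoting Euler's number, let
\[
\lambda_*:=\frac{\kappa}{\eu(\Delta-1)\rho},
\]
where $\lambda_*=\infty$ if $\rho=0$. Our first result concerns a fixed infection rate.

\begin{theorem}\label{Thm:Fixed}
Let Assumption~\ref{Ass}~$(ii)$ hold, and let $0<\lambda<\lambda_*$ and $r>0$. If $\theta(\lambda,r,C,B)>0$ for one pair $(C,B)$ with $C$ finite and non-empty, then $\theta(\lambda,r,C,B)>0$ for all such pairs.
\end{theorem}

The growth condition of \cite{SS} is phrased in terms of the number $c_1(\lambda,\rho)$, defined as the solution $c\in(0,1/\lambda]$ of
\begin{equation}\label{Eq:c1}
c\lambda-1-\log(c\lambda\Delta)=\rho.
\end{equation}
We will see that $c_1(\lambda,\rho)>\kappa^{-1}\rho$ implies $\lambda<\eu^{-\rho}\lambda_*$. Thus Theorem~\ref{Thm:Fixed} yields the following result, whose first assertion is \cite[Theorem~2.1]{SS}.

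\begin{theorem}\label{Thm:Critical}
Let Assumption~\ref{Ass} hold and let $r>0$. Suppose that
\[
c_1\big(\lambda_c(r,C',B'),\rho\big)>\kappa^{-1}\rho
\]
for some finite, non-empty $C'\subset V$ and some $B'\subset E$. Then $\lambda_c(r,C,B)=\lambda^\pi_c(r)$ for every finite, non-empty $C\subset V$ and every $B\subset E$. The same conclusion holds under the weaker hypothesis $\lambda_c(r,C',B')<\lambda_*$, and it always holds if $\rho=0$.
\end{theorem}

Problem~1 of \cite{SS} asks whether this conclusion is true without any growth condition. In that generality the answer is no.

\begin{proposition}\label{Prop:Example}
For every $r>0$ there are a graph $G$ as above and an attractive background satisfying Assumption~\ref{Ass} such that
\[
\lambda_c(r,\{x\},E)<\infty=\lambda_c(r,\{x\},\emptyset)=\lambda_c^\pi(r).
\]
\end{proposition}

\subsection{Outline}
Section~\ref{Sec:Discussion} compares our argument with the earlier ones. In Section~\ref{Sec:Graphical} we recall the graphical representation and define safe paths. Section~\ref{Sec:Proof} contains the complete proofs of Theorems~\ref{Thm:Fixed} and~\ref{Thm:Critical}. Proposition~\ref{Prop:Example} is not needed for them and is proved in Section~\ref{Sec:Example}.

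\section{Discussion}\label{Sec:Discussion}

The proof in \cite[Section~5]{SS} and that of its predecessor \cite[Theorem~1.2]{SW} both have two steps.

The first step shows that the infection eventually stays inside the permanently coupled region, even if recoveries and closed edges are ignored. This idea appears in \cite[Lemma~3.1]{SW} and, for the CPERE, in \cite[Theorem~5.4]{SS}. It rests on counting paths as in Durrett \cite[Chapter~1]{Dur}. Our Lemma~\ref{Lem:Coupled} is a version of these results, and only the estimate is different. We sum once over all self-avoiding walks, instead of bounding the hitting time of each vertex and then summing over spheres. This removes the large deviation bound and the analysis of \eqref{Eq:c1} through the Lambert $W$-function, and it gives the larger range $\lambda<\lambda_*$.

The second step has to turn this asymptotic statement into a comparison of two initial backgrounds. Steif and Warfheimer suppress the background-dependent recovery marks in a bounded region, which is specific to Broman's model. Seiler and Sturm reduce to the two extreme backgrounds by monotonicity. They then compare each of these with the stationary background by means of three auxiliary infection processes \cite[Proposition~5.5]{SS}.

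The main simplification of the present article is that no two backgrounds are compared. We call an infection path \emph{safe} if it uses only permanently coupled edges. Any surviving infection eventually runs along safe paths. Conversely, a safe path can be used under any initial background, by an infection which simply waits at its starting point. (Waiting at a vertex without recovering is a device also used in \cite{SW} and \cite{SS}.) This gives a criterion for survival, Proposition~\ref{Prop:Criterion}, in which the initial configuration does not appear.

The example in Proposition~\ref{Prop:Example} is degenerate in that edges never open spontaneously, and its graph is not unimodular. It therefore says nothing about dynamical percolation, for which independence of the initial configuration is conjectured in \cite[Section~3]{SS}. We do not know the answer to the following question.

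\begin{problem}
Can the growth condition in Theorem~\ref{Thm:Critical} be dropped if all flip rates are positive, or if $G$ is unimodular?
\end{problem}

\section{Graphical representation and safe paths}\label{Sec:Graphical}

The CPERE is built from three independent families of Poisson processes on $(0,\infty)$:
\begin{itemize}
\item \emph{arrows} from $x$ to $y$ at rate $\lambda$, for each ordered pair of neighbours $(x,y)$;
\item \emph{recovery marks} at rate $r$ at each vertex;
\item \emph{background marks}, which determine the processes $\bfB^B$ for all $B\subset E$.
\end{itemize}
For the background one may take any graphical representation which is invariant under the automorphisms of $G$, such as those in \cite[Section~4]{SS}. Assumption~\ref{Ass}~$(ii)$ refers to the chosen one.

A \emph{path} from $(x,s)$ to $(y,t)$ consists of vertices $x=x_0,\dots,x_m=y$, where $m\geq0$, and times $s=t_0<t_1<\dots<t_m\leq t_{m+1}=t$, such that for $1\leq i\leq m$ there is an arrow from $x_{i-1}$ to $x_i$ at time $t_i$. It is a \emph{$B$-infection path} if, in addition, $\{x_{i-1},x_i\}\in\bfB^B_{t_i}$ for $1\leq i\leq m$ and $x_i$ has no recovery mark in $[t_i,t_{i+1}]$ for $0\leq i\leq m$. Then $\bfC^{C,B}_t$ is the set of all $y$ for which a $B$-infection path leads from $C\times\{0\}$ to $(y,t)$.

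\begin{definition}
An arrow at time $t$ is \emph{coupled} if its edge belongs to $\Psi'_t$. A path is \emph{safe} if all its arrows are coupled and it is a $B$-infection path for some $B\subset E$.
\end{definition}

By the definition of $\Psi'$, a safe path is a $B$-infection path for \emph{every} $B\subset E$. We set
\[
S(y,s):=\{\text{for every $t>s$ a safe path leads from $(y,s)$ to $V\times\{t\}$}\},\qquad p(s):=\Pw\big(S(y,s)\big).
\]
The number $p(s)$ does not depend on $y$, because $G$ is transitive and the graphical representation is invariant.

\section{Independence of the initial configuration}\label{Sec:Proof}

In this section Assumption~\ref{Ass}~$(ii)$ is in force. We first show that uncoupled arrows matter only for a finite time.

\begin{lemma}\label{Lem:Coupled}
Let $\lambda<\lambda_*$ and let $C\subset V$ be finite. Almost surely the paths from $C\times\{0\}$ reach only finitely many vertices in bounded time, and there is a random $s\in\N$ such that all arrows which they use after time $s$ are coupled.
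\end{lemma}

\begin{proof}
It suffices to treat $C=\{x\}$. Since $\lambda<\lambda_*$, we can fix $c$ with
\[
\frac{\rho}{\kappa}<c<\frac{1}{\eu\lambda(\Delta-1)}.
\]
Call a vertex $y$ \emph{early} if a path from $(x,0)$ reaches it by time $c\,d(x,y)$. Call it \emph{late} if some edge at $y$ is not in $\Psi'_{c\,d(x,y)}$.

If $y\neq x$ is early, take a path witnessing this with the least number $m$ of arrows. It follows a self-avoiding walk from $x$ to $y$, and its arrows lie in $(0,cm]$ because $m\geq d(x,y)$. There are at most $2(\Delta-1)^m$ self-avoiding walks of $m$ steps from $x$. Along each of them, the expected number of time-ordered $m$-tuples of arrows in $(0,cm]$ is $(\lambda cm)^m/m!\leq(\eu\lambda c)^m$. Since a walk determines its endpoint, we obtain the first of the bounds
\[
\E|\{y\text{ early}\}|\leq 1+2\sum_{m\geq1}\big(\eu\lambda c(\Delta-1)\big)^m,
\qquad
\E|\{y\text{ late}\}|\leq \Delta K\sum_{n\geq0}|\B_n(x)|\,\eu^{-\kappa cn}.
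\]
The second is Assumption~\ref{Ass}~$(ii)$. Both series converge by the choice of $c$.

Hence the set $Y$ of early or late vertices is a.s.\ finite. Every edge a.s.\ enters $\Psi'$, so there is an $s\in\N$ such that all edges at $Y$ lie in $\Psi'_s$. Suppose that a path from $(x,0)$ uses an arrow out of $y$ at a time $t>s$. If $y\in Y$, the arrow is coupled by the choice of $s$. Otherwise $t>c\,d(x,y)$ because $y$ is not early, and then the arrow is coupled because $y$ is not late. Finally, a vertex reached by time $t$ is early or lies within distance $t/c$ of $x$, so there are only finitely many of them.
\end{proof}

The next proposition is the survival criterion. Its right-hand condition involves neither $C$ nor $B$, so it proves Theorem~\ref{Thm:Fixed}.

\begin{proposition}\label{Prop:Criterion}
Let $\lambda<\lambda_*$, let $C\subset V$ be finite and non-empty, and let $B\subset E$. Then
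\[
\theta(\lambda,r,C,B)>0\quad\Longleftrightarrow\quad p(s)>0\text{ for some }s\in\N.
\]
\end{proposition}

\begin{proof}
Let $y\in C$ and $s\in\N$. If $y$ has no recovery mark in $[0,s)$ and $S(y,s)$ occurs, then $\bfC^{C,B}$ survives. These two events are independent, since $S(y,s)$ does not involve the recovery marks before time $s$. Therefore
\[
\theta(\lambda,r,C,B)\geq \eu^{-rs}p(s).
\]

Conversely, suppose that $\bfC^{C,B}$ survives, and take $s$ from Lemma~\ref{Lem:Coupled}. As $\bfC^{C,B}_s$ is finite, it contains a vertex $y$ such that $B$-infection paths lead from $(y,s)$ to arbitrarily large times. These paths continue a path from $C\times\{0\}$, so all their arrows are coupled. Hence they are safe and $S(y,s)$ occurs. Consequently
\[
\theta(\lambda,r,C,B)\leq\Pw\Big(\bigcup_{s\in\N}\bigcup_{y\in V}S(y,s)\Big),
\]
and this countable union is a null event if $p(s)=0$ for all $s\in\N$.
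\end{proof}

It remains to pass to the critical rates.

\begin{proof}[Proof of Theorem~\ref{Thm:Critical}]
By Theorem~\ref{Thm:Fixed}, the set $\Lambda:=\{\lambda\in(0,\lambda_*):\theta(\lambda,r,C,B)>0\}$ is the same for all finite, non-empty $C$ and all $B$. Integrating over $B$ shows that it also equals $\{\lambda\in(0,\lambda_*):\theta^\pi(\lambda,r,\{x\})>0\}$. If $\lambda_c(r,C',B')<\lambda_*$, then $\Lambda\neq\emptyset$, and so all the critical rates equal $\inf\Lambda$. If $\rho=0$, then $\lambda_*=\infty$ and they equal $\inf\Lambda$ in any case.

Finally we compare the two growth conditions. For $u:=\lambda c_1(\lambda,\rho)\leq1$, equation \eqref{Eq:c1} reads $u\Delta=\eu^{u-1-\rho}$. Hence $u\leq1/\Delta$ and $\eu^u\leq(1-u)^{-1}\leq\Delta/(\Delta-1)$, which gives
\[
c_1(\lambda,\rho)=\frac{\eu^{u-\rho}}{\eu\lambda\Delta}\leq\frac{\eu^{-\rho}}{\eu\lambda(\Delta-1)}.
\]
Thus $c_1(\lambda,\rho)>\kappa^{-1}\rho$ implies $\lambda<\eu^{-\rho}\lambda_*\leq\lambda_*$. Apply this with $\lambda=\lambda_c(r,C',B')$.
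\end{proof}

\section{A background whose initial state matters}\label{Sec:Example}

We use the grandparent graph of Trofimov \cite{Tro}. Let $k\geq2$ and fix an end of the $(k+1)$-regular tree, so that each vertex $v$ has one parent $v'$ and $k$ children. The graph $G_k$ has the same vertices, the tree edges $e_v=\{v,v'\}$, and the additional edges $f_v=\{v,v''\}$. It is connected and vertex-transitive.

Every automorphism of $G_k$ preserves the map $v\mapsto v'$. Indeed, $e_v$ lies in $k+1$ triangles and $f_v$ in only one, so tree edges are preserved. Among the tree neighbours of $v$, the parent is the only one adjacent in $G_k$ to all the others.

\begin{proof}[Proof of Proposition~\ref{Prop:Example}]
Put closing marks on every edge of $G_k$ at rate $1$, and opening marks on every tree edge at rate $1/2$. A closing mark closes its edge. An opening mark on $e_v$ opens $e_v$ if $e_{v'}$ is open, and otherwise does nothing. This defines an attractive, invariant spin system of range $1$, and we use these marks as its graphical representation. Then $\emptyset=\bfB^\emptyset_t\subset\bfB^B_t\subset\bfB^E_t$, so $e\notin\Psi'_t$ if and only if $e\in\bfB^E_s$ for some $s\geq t$.

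The probability $h(t):=\Pw(e_v\in\bfB^E_t)$ does not depend on $v$ and satisfies $h'\leq-h+h/2$. Hence $h(t)\leq\eu^{-t/2}$. The expected number of times at which $e_v$ opens after time $t$ is at most $\frac12\int_t^\infty h(s)\,\mathsf{d}s\leq\eu^{-t/2}$. Therefore
\[
\Pw(e_v\notin\Psi'_t)\leq2\eu^{-t/2}\qquad\text{and}\qquad\Pw(f_v\notin\Psi'_t)=\eu^{-t}.
\]
So Assumption~\ref{Ass} holds with $\kappa=1/2$ and $\pi=\delta_\emptyset$, and $\pi$ is trivially reversible. Starting from $\emptyset$ no edge ever opens, and thus $\lambda_c(r,\{x\},\emptyset)=\lambda^\pi_c(r)=\infty$.

Now fix any $\lambda>0$ and start in $(\{x\},E)$. Let $v$ be a descendant of $x$ in generation $n\geq0$ and let $w$ be a child of $v$. Let $A_w$ be the event that
\begin{itemize}
\item during $(n,n+1]$ there are no recovery marks at $v$ or $w$ and no closing marks on $e_v$ or $e_w$;
\item there is an opening mark on $e_w$ in $(n,n+\frac12]$ and an arrow from $v$ to $w$ in $(n+\frac12,n+1]$.
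\end{itemize}
Its probability $a=\eu^{-2r-2}(1-\eu^{-1/4})(1-\eu^{-\lambda/2})$ does not depend on $k$. If $v$ is infected and $e_v$ is open at time $n$, then on $A_w$ the same is true of $w$ and $e_w$ at time $n+1$.

Declare $x$ to be good, and a child $w$ of a good vertex to be good if $A_w$ occurs. For different $v$, the families $(A_w:w'=v)$ are identically distributed and use disjoint parts of the Poisson processes. The good vertices therefore form a Galton--Watson tree with mean offspring $ka$. For $k>1/a$ this tree is infinite with positive probability, and on that event the infection survives. Hence $\lambda_c(r,\{x\},E)\leq\lambda$ on $G_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bro} E.~I. Broman. Stochastic domination for a hidden Markov chain with applications to the contact process in a randomly evolving environment. \emph{Ann. Probab.} 35 (2007), 2263--2293.

\bibitem{DM} A.~Deshayes and R.~Marchand. The contact process can survive on a slightly subcritical dynamical percolation cluster. Preprint (2026), arXiv:2602.19794.

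\bibitem{Dur} R.~Durrett. \emph{Lecture Notes on Particle Systems and Percolation}. Wadsworth \& Brooks/Cole, 1988.

\bibitem{Har} T.~E. Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974), 969--988.

\bibitem{LR} A.~Linker and D.~Remenik. The contact process with dynamic edges on $\Z$. \emph{Electron. J. Probab.} 25 (2020), no.~80, 1--21.

\bibitem{RS} M.~Reitmeier and M.~Seiler. Shape theorem for the contact process in a dynamical random environment. Preprint (2025), arXiv:2508.16330.

\bibitem{Sei} M.~Seiler. \emph{The contact process in an evolving random environment}. Dissertation, Universit\"at G\"ottingen, 2021.

\bibitem{SS} M.~Seiler and A.~Sturm. Contact process in an evolving random environment. \emph{Electron. J. Probab.} 28 (2023), 1--61. Numbering follows arXiv:2203.16270.

\bibitem{SW} J.~E. Steif and M.~Warfheimer. The critical contact process in a randomly evolving environment dies out. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 4 (2008), 337--357. Numbering follows arXiv:0711.1258.

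\bibitem{Tro} V.~I. Trofimov. Automorphism groups of graphs as topological groups. \emph{Math. Notes} 38 (1985), 717--720.

\end{thebibliography}

\end{document}
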